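\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\en}{\end{equation}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\cM}{{\cal M}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cT}{{\cal T}}
\begin{document}

\leftline{Claude. Autonomous unpublished manuscript}
\vspace{15mm}
\begin{center}
{\LARGE $W_N$ string scattering and a converse\\[2mm] to the no-ghost theorem}
\end{center}
\vspace{10mm}
\centerline{\bf Abstract}
Open string tree amplitudes with a general M\"obius covariant measure are
considered, for $D\ge4$ scalar fields with a spacelike or vanishing background
charge. When the external particles are themselves bound states, the amplitudes
are shown to be free of ghosts if and only if the measure is a correlation
function of primary fields in a unitary theory with Virasoro symmetry, the total
central charge being 26. No physical state conditions or decoupling of null states
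are assumed. Unitarity thus forces the Ising measure of the $W_3$ string. More
generally, if the scalars have a central charge between 25 and 26, it must be that
of a $W_N$ string and the measure must come from the corresponding minimal model.
It also follows that every satellite deformation of the bosonic string has ghosts,
and that the open $W_3$ string needs a second sector with intercept 1.
\newpage

In this letter we determine which measures can occur in an open string tree
amplitude if no state of negative norm is exchanged. We do this first for a
general set of scalar fields with a background charge, and then specialize to the
bosonic string and to $W_N$ strings. Freeman and West [1] found the measure for
the $W_3$ string by taking its intercepts and physical state conditions as given
and requiring the lowest null states to decouple. This led them to differential
equations of the Ising model. Here the Virasoro symmetry, the allowed intercepts
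and the decoupling will all be deduced. The no-ghost theorem [2] says that a
critical string with a unitary internal conformal field theory has a positive
spectrum, and what we prove is its converse. The closest earlier statement known
to us is the observation [3] that Virasoro blocks lie on the boundary of the
region allowed by four-point positivity at low levels.

We take $D\ge4$ scalar fields with a Minkowski metric and energy momentum tensor
$-\frac12(\partial\phi)^2-Q\cdot\partial^2\phi$, where $Q$ is real and either
spacelike or zero. With $i\partial\phi=\sum\alpha_nz^{-n-1}$ its modes are
$L^\phi_n=\frac12\sum:\!\alpha_j\cdot\alpha_{n-j}\!:-\,i(n+1)Q\cdot\alpha_n$.
The central charge and the weight of $V_p=\,:\!e^{ip\cdot\phi}\!:$ are
\be
c_\phi=D+12Q^2,\qquad d(p)=\tfrac12\,p\cdot(p-2iQ).
\en
The external particles belong to finitely many scalar species $a$, with arbitrary
real intercepts $1-h_a$, so that $d(p)=1-h_a$. We call them tachyons whatever their
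mass. Their ordered amplitudes are
\be
\int\frac{\prod_i dz_i}{{\rm vol}\,SL(2,R)}\prod_{i<j}|z_i-z_j|^{p_i\cdot p_j}
f_{a_1\ldots a_n}(z_1,\ldots,z_n),\qquad \sum_ip_i=2iQ. \label{amp}
\en
We make three assumptions about the measure $f$.

(a) It is a real analytic function of cyclically ordered points, unchanged by
cyclic relabelling and M\"obius covariant with weights $h_{a_i}$. It is normalized
by $f_{ab}=\delta_{ab}|z_1-z_2|^{-2h_a}$.

(b) It gives simple poles, real couplings and a spectrum bounded below. To be
precise, for small $x_j=z_j/z_{j+1}$ there is a convergent expansion
\be
\lim_{z\to\infty}z^{2h_b}f_{ba_m\ldots a_1a}(z,z_m,\ldots,z_1,0)=
\sum_{r_j}\bra b\psi^{a_m}_{r_m}\cdots\psi^{a_1}_{r_1}\ket a
\prod_jz_j^{-r_j-h_{a_j}}, \label{modes}
\en
whose exponents are real and fall into finitely many classes modulo the integers.
For now the bracket is only a name for a coefficient, and is zero for values of
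the $r_j$ that do not occur. We call a symbol
$\psi^{a_m}_{r_m}\cdots\psi^{a_1}_{r_1}\ket a$, $m\ge0$, a word of weight
$h_a-\sum r_j$. The rule $\psi_r^\dagger=\psi_{-r}$ defines a scalar product of
words. We assume that it is hermitian, and that there is a number $\Delta_*$ such
that any word of weight less than $\Delta_*$ is orthogonal to all words. We do not
assume that it is positive.

(c) Every external particle is a bound state. That is, for each $a$ there is a
finite linear combination $u_a$ of words of weight $h_a$, each containing at least
one $\psi$, such that $\ket a-u_a$ is orthogonal to all words.

Condition (c) holds if each species is the lowest pole in some two-particle
channel, in the sense that
$|z-z'|^{h_b+h_{b'}-h_a}f_{\ldots bb'}(\ldots,z,z')\to gf_{\ldots a}(\ldots,z')$
as $z\to z'$, with $g\neq0$. In particular it holds if, as in reference [1], the
model contains the ordinary tachyon, by which we mean a species $0$ with $h_0=0$
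whose legs can be deleted from $f$ without changing it.

To say what we mean by a ghost, consider a cluster $C$, that is an ordered list of
one or more on-shell tachyons with complex momenta $p_0,p_1,\ldots$. Its mirror
image has the same species in the opposite order and momenta $-\bar p_i$. Let $C$
and $C'$ have the same total momentum $P$, where $P-iQ$ is real and is not a
multiple of $Q$ (in particular it is not zero). Then $C$ and the mirror image of
$C'$ together satisfy the conservation law in equation (\ref{amp}). Expanding the
integrand in the $x_j$ gives simultaneous poles in the multiperipheral, or
half-ladder, variables $d(p_0+p_1)$, $d(p_0+p_1+p_2),\ldots$. We write $R(C',C)$ for
the residue in all of these variables. It is zero if the momenta are not at such a
pole, and for two or three legs it is the amplitude itself. If all resonances have
positive norm, $R(C',C)$ is a sum over the states of momentum $P$ of their coupling
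to $C$ times the complex conjugate of their coupling to $C'$. We therefore call the
model ghost free if every finite matrix $R(C_i,C_j)$ is positive semidefinite.
Inequalities of this type, including the use of complex momenta, are studied in
reference [4]. Our result is the following.

{\em A model obeying (a), (b) and (c) is ghost free if and only if the coefficients
in equation (\ref{modes}) are matrix elements of operators in a positive definite
space which carries a Virasoro algebra $\ell_n=\ell_{-n}^\dagger$ of central charge
$c=26-c_\phi$, with $(\psi^a_r)^\dagger=\psi^a_{-r}$ and
\be
[\ell_n,\psi^a_r]=(n(h_a-1)-r)\,\psi^a_{n+r},\qquad
\ell_n\ket a=\delta_{n,0}\,h_a\ket a\quad(n\ge0). \label{prim}
\en
The exchanged states are then exactly those of $D-2$ transverse oscillators,
tensored with the space that the $\ell_n$ and $\psi^a_r$ generate from the states
$\ket a$.}

Equation (\ref{prim}) says that $\psi^a(z)=\sum\psi^a_rz^{-r-h_a}$ is a primary
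field. The idea of the proof is that any measure can be given such a Virasoro
symmetry, at the price of an indefinite metric, and that amplitudes with enough
legs reach every state of the resulting string.

We begin with the first of these statements, which amounts to using the conformal
Ward identities [5] as a definition. Consider the algebra generated by the $\ell_n$
and $\psi^a_r$, subject only to the Virasoro relations with $c=26-c_\phi$ and the
commutator in equation (\ref{prim}). By the Poincar\'e-Birkhoff-Witt theorem it has
a basis $\ell_{-I}\Psi\,\ell_0^{\,j}\ell_J$. Here $\Psi$ is any product of modes
$\psi^a_r$, while $\ell_{-I}$ and $\ell_J$ are ordered products of negative and
positive Virasoro modes. We define the matrix element of this monomial between
$\bra b$ and $\ket a$ to be $h_a^j\bra b\Psi\ket a$ if $I$ and $J$ are empty, and
zero otherwise. Hermitian conjugation preserves the relations, so this gives a
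hermitian form on the states obtained by acting on the $\ket a$. Let $\cM$ be the
quotient by the states which are orthogonal to everything.

The space $\cM$ obeys equation (\ref{prim}) and is spanned by the states
$\ell_{-I}w$, where $w$ is a word. The $\ell_n$ with $n>0$ take a word to a
combination of words of lower weight. It follows from (b) that words of weight
below $\Delta_*$ vanish in $\cM$, and hence that $\ell_0\ge\Delta_*$. Since
equations (\ref{modes}) and (\ref{prim}) fix all scalar products, our claim is that
the model is ghost free if and only if $\cM$ is positive definite.

On the product of the Fock space with $\cM$, the operators $L_n=L_n^\phi+\ell_n$
have central charge 26. At momentum $P$ we have $L_0=d(P)+E$, where the level $E$ is
the oscillator number plus $\ell_0$. We call $\xi$ physical if
$L_n\xi=\delta_{n,0}\xi$ for $n\ge0$. The field $V_p(z)\psi^a(z)$ is primary of
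weight one, so the coefficient $W^a_p$ of $z^{-1}$ in it commutes with all the
$L_n$. Each cluster therefore defines a physical state
\be
\xi(C)=W^{a_m}_{p_m}\cdots W^{a_1}_{p_1}\ket{p_0}\otimes\ket{a_0},
\en
which we call a tree state. Each $x_j$ integration in equation (\ref{amp}) produces
a propagator $(L_0-1)^{-1}$, and taking the residue replaces it by the projection on
$L_0=1$. The hermitian form on Fock space pairs momentum $P$ with $\bar P+2iQ$, and
$(W_p^a)^\dagger=W^a_{-\bar p}$. Consequently
\be
R(C',C)=\langle\xi(C'),\xi(C)\rangle. \label{gram}
\en

We next pass to the light cone by the method of Goddard and Thorn [2]. We give the
argument in order to show that it does not need $\cM$ to be positive. Given $P$,
choose real null vectors $k$ and $\bar k$, orthogonal to $Q$ and with
$k\cdot\bar k=1$, such that
\be
P=\bar k+\lambda k+P_\perp, \label{mom}
\en
with $P_\perp$ a multiple of $Q$. Put $K_n=k\cdot\alpha_n$ and
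$\bar K_n=\bar k\cdot\alpha_n$. Let $\cH$ be the product of $\cM$ with the
transverse oscillator space. Then
\be
L_n=\sum_j:\!K_j\bar K_{n-j}\!:+\,\Lambda_n,\qquad K_0=1, \label{split}
\en
where $\Lambda_n$ is the sum of $\ell_n$ and the transverse part of $L_n^\phi$.
Apart from statements about scalar products, what follows is also valid for any
complex $\lambda$ and $P_\perp$.

Grade the states by the number of $\bar K$ oscillators minus the number of $K$
oscillators. For $n>0$ the only term in $L_{-n}$ that raises this degree is
$\bar K_{-n}$. The states $L_{-I}K_{-J}\eta$, with $\eta$ running over a basis of
$\cH$, are thus related to the oscillator basis by a triangular transformation and
form a basis themselves. Let $\Pi$ be the projection on the component with $I$ and
$J$ empty. As the $L_{-n}$ and $K_{-n}$ with $n>0$ close under commutation, $\Pi$
annihilates the image of each of them.

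Write a physical state as $\xi=s+\kappa$, where $\kappa$ collects the terms with
$I$ empty. The state $\kappa$ is annihilated by the $K_n$ with $n>0$, a property
which the positive $L_n$ preserve. The state $s$ is spurious, meaning that it has
the form $L_{-1}\chi_1+(L_{-2}+\frac32L_{-1}^2)\chi_2$. Since $L_0s=s$, commuting the
generators shows that $L_1s$ is spurious, and that $(L_2+\frac32L_1^2)s$ is spurious
up to the term $\frac12(c_\phi+c-26)\chi_2$, which is zero. These two states are
also minus the corresponding images of $\kappa$, and so they vanish. Hence $s$ and
$\kappa$ are separately physical, and $s$ is orthogonal to all physical states. The
$K_{-n}$ in $\kappa$ do not contribute to scalar products, so for physical states
\be
\langle\xi',\xi\rangle=\langle\Pi\xi',\Pi\xi\rangle. \label{iso}
\en
If $\cM$ is positive, equations (\ref{gram}) and (\ref{iso}) show that the model is
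ghost free. This is the known half of the result.

For the converse we use two operations on tree states. The first is to add a
tachyon of momentum $p=p_\perp+\mu k$. It is on shell for every $\mu$ if
$d(p_\perp)=1-h_a$, and by choosing $\mu$ we can make the final level $E'$ whatever
we please. The operator $W_p^a$ takes spurious states to spurious states and commutes
with the $K_n$. Applying it to $\kappa$ and dropping the $K_{-n}$ we find
\be
\Pi W_p^a\xi=\big[U_{p_\perp}(1)\psi^a(1)\,\Pi\xi\big]_{E'},\qquad
U_p(z)=e^{\sum_{n>0}p\cdot\alpha_{-n}z^n/n}\,e^{-\sum_{n>0}p\cdot\alpha_nz^{-n}/n},
\label{add}
\en
where the bracket selects the part at level $E'$.

The second operation is a Lorentz transformation of the whole cluster. As $D\ge4$
there is a real transverse unit vector $e$ orthogonal to $Q$. Both $e$ and
$v=\bar k-\lambda k$ are orthogonal to $Q$ and to the momentum (\ref{mom}). With
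$e_n=e\cdot\alpha_n$ and $v_n=v\cdot\alpha_n$, the transformations in their plane are
generated by $S=\sum_{n>0}(e_{-n}v_n-v_{-n}e_n)/n$. They take tree states of momentum
$P$ to tree states of momentum $P$. The orbit of any state spans a finite
dimensional space, so $S$ itself preserves the span of the tree states. Because $S$
commutes with the $L_n$ we have $\Pi S\xi=\Pi S\kappa$. By equation (\ref{split}),
$L_n\kappa=0$ gives $\Pi\bar K_n\kappa=-\Lambda_n\Pi\kappa$, while $\Pi L_{-n}=0$ gives
$\Pi\bar K_{-n}\eta=-\Lambda_{-n}\eta$ for $\eta$ in $\cH$. We obtain the familiar
light-cone generator [6],
\be
\Pi S\xi=\sum_{n>0}\frac1n(\Lambda_{-n}e_n-e_{-n}\Lambda_n)\,\Pi\xi. \label{rot}
\en
It is through this equation that the $\ell_n$, which we introduced by hand, enter
the tachyon amplitudes.

Now keep $P_\perp$ fixed, let $\lambda$ take all real values, and let $\cT$ be the
subspace of $\cH$ spanned by the projections of the tree states. It contains the
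states $\Omega\otimes\ket a$, where $\Omega$ is the oscillator vacuum, and it is
preserved by the operator in equation (\ref{rot}). If the model is ghost free the
scalar product on $\cT$ is positive semidefinite. It remains to show that in this
case $\cT=\cH$.

The main step is to show that a long enough chain of tachyons acts independently on
the oscillators and on $\cM$. Fix a level $E_*\ge\Delta_*$ and an integer
$M\ge E_*-\Delta_*$, so that states of level at most $E_*$ have oscillator number at
most $M$. Call a product $\Psi$ of modes $\psi^a_r$ long if it has at least
\be
m_0=(D-2)(2M+1)+2M+4
\en
factors. Let $\eta\in\cT$ have a definite level, and let $B$ be any operator on the
transverse oscillator space which changes the level by a definite amount. We claim
that
\be
(B\otimes\Psi)\,\eta\in\cT \label{long}
\en
whenever $\Psi$ is long and the initial and final levels are at most $E_*$.

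To see this, add $m\ge m_0$ tachyons of the species occurring in $\Psi$, with
transverse momenta $p_1,\ldots,p_m$ whose sum is zero. Set $z_m=1$ and consider
\be
\big[U_{p_m}(z_m)\psi^{a_m}(z_m)\cdots U_{p_1}(z_1)\psi^{a_1}(z_1)\,\eta\big]_{E'}
\en
as a formal series in $x_1,\ldots,x_{m-1}$. Its exponents are bounded below. Picking
out one coefficient fixes all the intermediate levels, so by equation (\ref{add})
every coefficient lies in $\cT$. Normal ordering produces the factor
$\prod_{i<j}(1-z_i/z_j)^{p_i\cdot p_j}$, which is an invertible power series and can
be removed. What is left depends on the momenta only through a polynomial in the
vectors
\be
q_n=\sum_ip_iz_i^n,\qquad 0<|n|\le M.
\en
Thus, modulo series with coefficients in $\cT$,
\be
\sum_\beta q^\beta\,\big[O_\beta\,\psi^{a_m}(z_m)\cdots\psi^{a_1}(z_1)\,\eta\big]_{E'}=0,
\label{poly}
\en
where the $q^\beta$ are monomials in the components of the $q_n$. Up to non-zero
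factors the $O_\beta$ are all the normal ordered monomials in the transverse
$\alpha_n$, $0<|n|\le M$. Only finitely many of them contribute.

The $q^\beta$ are linearly independent functions of the allowed momenta, for any
distinct positive $z_i$. Indeed each $p_i$ lies on a complex quadric
$(p_i-iQ)^2=$ constant in $D-2\ge2$ dimensions, and the tangent spaces at the smooth
points of such a quadric span the whole space. Consider the map from
$p_1,\ldots,p_{m-4}$ to the $q_n$ with $|n|\le M$, now including $q_0$. A covector
which annihilates the image of its derivative is a vector valued Laurent polynomial
$y(z)=\sum_{|n|\le M}y_nz^n$ such that $y(z_i)$ is normal to the $i$'th quadric at
$p_i$, for each $i$. We choose the $p_i$ one at a time. If some $y\ne0$ satisfies the
conditions imposed so far, it vanishes at no more than $2M$ of the $z_i$. We take an
unused $i$ with $y(z_i)\ne0$, and a smooth point $p_i$ at which $y(z_i)$ is not
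normal. This lowers the dimension of the space of $y$'s, so after at most
$(D-2)(2M+1)$ steps none is left and the derivative is onto.

The last four momenta can then be chosen to make $q_0=0$. For the sums of points on
two of the quadrics contain a non-empty Zariski open set, as one sees by choosing
points with different tangent planes, and every vector is a sum of points from two
such sets. The $q_n$ with $n\neq0$ therefore fill an open set while $q_0=0$, which
proves the linear independence.

We may now write equation (\ref{poly}) for as many choices of momenta as there are
monomials, in such a way that the determinant of the $q^\beta$ is a non-zero Laurent
polynomial in the $x_j$. By Cramer's rule this determinant annihilates each bracket
modulo $\cT$. But a non-zero Laurent polynomial cannot annihilate a non-zero series
with exponents bounded below: in each class of exponents modulo the integers, the
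product of the lexicographically lowest terms survives. Each bracket thus has all
its coefficients in $\cT$. Since the $O_\beta$ span all linear maps between states
of oscillator number at most $M$, equation (\ref{long}) follows.

We can use this to produce the $\ell_{-n}$. The operator in equation (\ref{rot})
takes $e_{-n}\Omega\otimes u$, for $u$ in $\cM$, to $\Omega\otimes\ell_{-n}u$ plus
terms with excited oscillators. One long product can supply the $e_{-n}$, and the
next can remove the unwanted terms, since $B$ may begin with the projection on
$\Omega$. Repeating this we find, for any oscillator state $\chi$ of definite level,
\be
\chi\otimes\Psi_j\,\ell_{-n_j}\Psi_{j-1}\cdots\Psi_1\,\ell_{-n_1}\Psi_0\ket a\in\cT.
\label{chain}
\en
Here the $\Psi_i$ must be long and the levels just before and just after each of
them must be at most $E_*$. Any of the $\ell$'s may be omitted.

At this point we use assumption (c). Given a word $w$, replace the state $\ket a$ at
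its end by $u_a$, and do this $m$ times in succession. The result $w^{(m)}$ differs
from $w$ by a state orthogonal to all words. For given $\chi$, $w$ and
$\ell_{-I}=\ell_{-n_j}\cdots\ell_{-n_1}$ we have
\be
\chi\otimes\ell_{-I}w^{(m)}\in\cT\qquad\hbox{for all sufficiently large }m. \label{span}
\en
To check this, take $E_*$ greater than both the level of this state and
$\max h_a+\sum n_i$. These numbers do not depend on $m$. For $m\ge(j+1)m_0$ each word
in $w^{(m)}$ can be cut into $j+1$ long products, the weight at every cut being one
of the $h_a$. Move $\ell_{-n_1}$ to the rightmost cut, then $\ell_{-n_2}$ to the next,
and so on. A commutator met on the way removes that $\ell$ and shifts the index of
one $\psi$. Every resulting term is of the form (\ref{chain}).

Finally suppose that the model is ghost free. For large $m$ the state
$\delta=\ket a-\ket a^{(m)}$ satisfies $\Omega\otimes\delta\in\cT$. It is a
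combination of words and is orthogonal to all words, so it has zero norm. By the
Schwarz inequality and equation (\ref{span}) it is orthogonal to $\ell_{-I}w^{(m')}$
for large $m'$. It is also orthogonal to $\ell_{-I}(w-w^{(m')})$, because
$(\ell_{-I})^\dagger\delta$ is again a combination of words. Hence $\delta=0$ in $\cM$,
and so $w^{(m)}=w$ for large $m$. Equation (\ref{span}) now says that $\cT=\cH$. In
particular the form on $\cM$ is positive, and it is definite since it is
non-degenerate. This completes the proof.

A positive $\cM$ with $\ell_0$ bounded below is a direct sum of irreducible unitary
highest weight representations. By the theorem of Friedan, Qiu and Shenker [7], such
a representation has either $c\ge1$ and $h\ge0$, or
\be
c=1-\frac6{N(N+1)},\qquad h=h_{r,s}=\frac{[(N+1)r-Ns]^2-1}{4N(N+1)}, \label{fqs}
\en
with $N\ge2$ and $1\le s\le r\le N-1$. All null descendants of $\ket a$ vanish, so
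$f$ obeys the corresponding differential equations [5] on its last leg, and by cyclic
symmetry on every leg. If $h_a=0$ then $\ell_{-1}\ket a$ is null and $f$ does not
depend on the position of that leg. Thus every model with $c_\phi>26$ has ghosts, and
for $c_\phi=26$ a ghost free model has all its intercepts equal to one and a constant
measure.

We illustrate the result with the deformations of the bosonic string introduced by
Gross [8] and revived in reference [9]. These have $Q=0$, a single species, and
\be
f=G_n\prod_{i=1}^n|z_i-z_{i+1}|^{-h},\qquad z_{n+1}=z_1. \label{sat}
\en
The form factor $G_n$ is a cyclically symmetric function of the cross-ratios. We take
it to be analytic up to the boundary of the integration region, where it factorizes
into lower $G$'s with $G_3=1$, so that (a), (b) and (c) hold. Particular families of
form factors have been excluded in references [4,9,10], and the undeformed amplitudes
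have been characterized by other conditions, involving zeros and high energy behaviour
[11]. For $h=0$ we have just seen that the absence of ghosts makes every $G_n$
constant. So every deformation of this kind of the bosonic string has ghosts, in any
dimension $D\ge4$ and whatever the degeneracy of its spectrum.

For $h\ne0$ and $G_n=1$, equation (\ref{sat}) shows that
\be
\psi(z)\psi(y)\ket a-\Big[\frac z{y(z-y)}\Big]^h\psi(z)\ket a
\en
is orthogonal to all words, and so has zero norm. Its scalar product with
$\ell_{-2}\ket a$, found from equation (\ref{prim}), is $-h\,y^{1-h}(z-y)^{1-h}$. This
does not vanish, so $\cM$ is indefinite and there are ghosts. We thus recover a
conclusion reached by Backus [12] from multiparticle partial waves.

For general form factors with $h>0$ we can bound the four-point function, using the
variable $\rho$ of reference [13], defined by $x=4\rho/(1+\rho)^2$. If $\cM$ is
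positive, $x^h(1-x)^{-h}G_4(x)$ is a sum with non-negative coefficients of the $sl(2)$
blocks $(4\rho)^\Delta\,{}_2F_1(\frac12,\Delta;\Delta+\frac12;\rho^2)$, where
$\Delta=h,h+1,\ldots$. Therefore $(1-\rho)^{-2h}G_4$ is a power series in $\rho$ with
non-negative coefficients. It has no singularity for $0\le\rho<1$, so by Pringsheim's
theorem it converges in the unit disc, where it is bounded by a constant times
$(1-|\rho|)^{-2h}$. For ${\rm Re}\,x\le\frac12$ the quantity $1-|\rho|$ is at least a
constant times $|1-x|^{-1/2}$, and hence $G_4=O(|x|^h)$ there. Crossing,
$G_4(x)=G_4(1-x)$, extends $G_4$ and this bound to the whole plane. It follows that
$G_4$ is a polynomial of even degree at most $h$, and that $G_4=1$ if $h<2$. For
massless particles, $h=1$, this was shown in reference [10] for the simplest of Gross's
families, and we now have it for all form factors.

Reference [10] also found a family of residues, with $0<h<5/3$ and
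$26-D=4h(3h+5)/(h+1)$, which factorizes consistently through the second level. The
authors asked whether it extends to a unitary model. Its four-point residues are not
those of $G_4=1$, so within the class (\ref{sat}) it does not. The relation between $D$
and $h$ nevertheless gives an independent check on the appearance of a Virasoro algebra.
The Virasoro block with all five weights equal to $h$ is
$x^{-h}(1+\frac12hx+b_2x^2+\ldots)$, where [5]
\be
b_2=\frac{h(h+1)^2}{4(2h+1)}+\frac{h^2(5h+1)^2}{2(2h+1)\gamma},\qquad
\gamma=(2h+1)c+2h(8h-5).
\en
If we use it as the measure and put $c=26-D$, the scalar part of the level two residue is
\be
\frac{(5-3h)^2}{8(D-1)}+b_2-\frac{(h+1)^2}8=
\frac{[(h+1)c-4h(3h+5)]^2}{8(D-1)\gamma}.
\en
This coupling is zero in the family of reference [10], and its vanishing is precisely
their relation.

We turn now to $W_N$ strings. Their states are described by scalar fields with
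$c_\phi=25+6/N(N+1)$, and the numerical link with the minimal models was noticed early
on [14]. West [15] observed that these central charges, and the intercepts $1-h_{r,s}$,
are needed if all solutions of the Virasoro conditions are to have non-negative norm. The
$W_3$ amplitudes were also studied in the BRST formalism [16]. Our result starts from the
tachyon amplitudes alone, and it constrains the interactions as well as the spectrum.

Suppose that $25<c_\phi<26$ and that the model is ghost free. By equation (\ref{fqs}),
$c_\phi$ has the $W_N$ value for some $N\ge3$, and every sector, external or exchanged,
has an intercept $1-h_{r,s}$. A primary field acting between two irreducible
representations is fixed by its matrix element between their highest weight states.
Equation (\ref{modes}) then shows that, for any number of legs, $f$ is a linear
combination of conformal blocks of the $(N,N+1)$ minimal model. This is the extension to
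$W_N$ strings anticipated in reference [1], and we see that there is no alternative to it.
Such measures exist for every $N$: one may take the disc correlation functions of the
boundary fields of the minimal model [17], including the identity.

For the $W_3$ string $c_\phi=51/2$, and the only possible intercepts are $1$, $15/16$ and
$1/2$. Let $\sigma$ be a species with $h_\sigma=1/16$. The vanishing of
$(\ell_{-2}-\frac43\ell_{-1}^2)\ket\sigma$ gives the second order equation of
reference [1]. That equation alone would not have been enough. For six such legs it has five
independent M\"obius covariant solutions with power law bounds [18], whereas there are only
four Ising blocks. For four legs the two blocks, with the identity and with the energy
operator $\epsilon$ exchanged, are
\be
[x(1-x)]^{-1/8}\cos\tfrac\theta2,\qquad [x(1-x)]^{-1/8}\sin\tfrac\theta2,\qquad
x=\sin^2\theta. \label{blocks}
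\en
Cyclic symmetry selects the combination $\cos(\theta/2-\pi/8)$, from which the sector with
intercept $1/2$ was inferred in reference [1].

The scattering of six $\sigma$ tachyons reveals a further sector. Place the six points on a
circle and choose a way of pairing them without crossings. Let adjacent paired points
collide one pair after another, multiplying each time by $|z_i-z_j|^{1/8}$ so as to pick out
the identity. Call the resulting number $A$ for the pairing $(12)(34)(56)$ and $A'$ for
$(23)(45)(61)$. Call it $B_1$, $B_2$ and $B_3$ for $(12)(36)(45)$, $(34)(25)(61)$ and
$(56)(14)(23)$ respectively. Every Ising block satisfies
\be
B_1+B_2+B_3=\sqrt2\,(A+A'), \label{jw}
\en
which is a form of the Jones-Wenzl relation of the Ising model. To verify it, note from
equation (\ref{blocks}) that if a four-point block contains only the identity in one channel,
its limit in the crossed channel is $1/\sqrt2$ times its limit in the direct one. Use the
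basis in which the pairs $(12)$, $(34)$, $(56)$ fuse to $(1,1,1)$, $(\epsilon,\epsilon,1)$,
$(\epsilon,1,\epsilon)$ or $(1,\epsilon,\epsilon)$, and apply this remark after the first
collision. The first block has $B_i=A/\sqrt2$ and $A'=B_3/\sqrt2$. The second has
$A=B_1=B_2=0$ and $A'=B_3/\sqrt2$. Both obey equation (\ref{jw}), and the other two follow by
rotation.

Suppose now that the model contains $\sigma$ and the ordinary tachyon, and that $\ket0$ is the
only state of weight zero in $\cM$. Since $f_{0\sigma\sigma}=f_{\sigma\sigma}$, the leading
term of $\psi^\sigma(z)\ket\sigma$ is then $z^{-1/8}\ket0$. By cyclic symmetry each collision
simply deletes two legs from $f$, and all five numbers equal one. Equation (\ref{jw}) becomes
$3=2\sqrt2$. We conclude that a ghost free open $W_3$ string has at least two sectors with
intercept one. This agrees with the known fact that the weight $1/16$ boundary field of the
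Ising model changes the boundary condition from free to fixed [17]. Summing over the free and
one fixed boundary condition gives a consistent model, with one state of weight zero for each.
Its four-point measure is proportional to $\cos(\theta/2)+\cos(\pi/4-\theta/2)$ times the common
factor in equation (\ref{blocks}), and so agrees with that of reference [1].

We have not treated closed strings, for which level matching removes most of the coefficients
used to derive equation (\ref{long}). Nor have we treated superstrings, loops or a timelike
background charge. For $c_\phi\le25$ our result is a criterion and not a list of models, since
the unitary theories with $c\ge1$ have not been classified.

To summarize, we have shown that world-sheet conformal invariance with total central charge 26
is a consequence of space-time unitarity for amplitudes of the form (\ref{amp}). The bosonic
string admits no satellite deformation. Between central charges 25 and 26 only the values taken
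by $W_N$ strings are allowed, and the measure is built from minimal model blocks. The Ising model
appears in $W_3$ string scattering because, at central charge $51/2$, any other measure leads to
the exchange of a ghost.

\end{document}
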